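\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Jacobi's residue formula on affine varieties\\
via the mean value inequality\thanks{AMS classification: 32A27 (14F10, 32C30).}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W\subset\C^n$ be an irreducible algebraic variety of dimension $q$, with
arbitrary singularities, and let $P=(P_1,\dots,P_q)$ be a polynomial map which is
proper on $W$, with growth exponents $\delta_1,\dots,\delta_q$. Berenstein, Vidras
and Yger proved that the residues on $W$ of
$Q\,d\zeta_{i_1}\wedge\cdots\wedge d\zeta_{i_q}/(P_1\cdots P_q)$ add up to zero when
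$\deg Q<\delta_1+\cdots+\delta_q-q$. We give a short proof. The sum of the residues is
the value at the origin of a trace. The Cauchy--Schwarz inequality bounds the $L^2$
norm of this trace on large polydiscs, and the mean value inequality then forces it to
vanish at their centre. The argument covers both the algebraic residue of Kunz and
Lipman and the residue defined by currents.
\end{abstract}

\section{Introduction}

Let $W$ be an algebraic curve in $\C^n$, $\eta$ a polynomial $1$-form, and $P$ a
polynomial whose restriction to $W$ has an isolated zero at $\alpha$. Each branch of
$W$ at $\alpha$ has a parameter $t$ for which $P=t^m$. If $\eta=\sum_k a_kt^k\,dt$ on
this branch, then the branch contributes $a_{m-1}$ to the residue of $\eta/P$ in the
sense of Serre \cite{Se}. On the other hand, adding up the values of $\eta/dP$ at the
$m$ solutions of $t^m=w$ gives the series $a_{m-1}+a_{2m-1}w+\cdots$. The residue is
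thus the constant term of a trace, and in this form it extends to any dimension.

\medskip\noindent
Suppose from now on that $W\subset\C^n$ is irreducible of dimension $q\geq1$. Let
$P=(P_1,\dots,P_q)$ be a polynomial map with zero set $V(P)$, and $\alpha$ an isolated
point of $W\cap V(P)$. The $P_j$ form a transcendence basis of the function field
$\C(W)$, so a polynomial $q$-form $\eta$ can be written on $W$ as
\[
\eta=g\,dP,\qquad g\in\C(W),\quad dP:=dP_1\wedge\cdots\wedge dP_q .
\]
They also form a system of parameters of the completed local ring
$\widehat{\mathcal O}_{W,\alpha}$, which becomes a finite module over
$\widehat A:=\C[[w_1,\dots,w_q]]$ through $w_j\mapsto P_j$. Let $\widehat F$ be the
fraction field of $\widehat A$, and
$L_\alpha:=\widehat{\mathcal O}_{W,\alpha}\otimes_{\widehat A}\widehat F$.
The residue of Kunz, Lipman and H\"ubl is constructed by taking the trace down to the
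power series ring in a system of parameters, and any system may be used
(see \cite{Li}, \cite{HK}, and the textbook \cite{Ku}). For the system $P$, the
definition reads
\begin{equation}\label{def}
\Res_{W,\alpha}\Big[\frac{\eta}{P_1\cdots P_q}\Big]=h_\alpha(0),
\qquad h_\alpha:=\Tr_{L_\alpha/\widehat F}(g)\in\widehat A .
\end{equation}
This definition is all that we take from algebraic residue theory.

\medskip\noindent
Jacobi's formula says that, for $W=\C^n$ and for $\eta$ of small degree, these
residues add up to zero if the $P_j$ have no common zero at infinity (see
\cite[Chapter 5]{GH}, and \cite{DD} for the history and a recent toric converse).
Vidras and Yger \cite{VY} allowed zeros at infinity under a growth condition on $P$,
using resolution of singularities. Berenstein, Vidras and Yger \cite{BVY} then
extended the formula to an arbitrary $W$. Their proof, to which the later paper
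\cite{SY} also refers, has three stages. They first construct residual currents on
$W$, by analytic continuation and resolution of singularities, and establish a
transformation law. Next, adapting an argument of Zhang \cite{Zh}, they deform a
Bochner--Martinelli kernel to a weighted one and estimate $2^q$ real integrals through
topological degrees. Finally they pass to the algebraic residue by perturbing $P$ and
applying the residue theorem on the projective closure of $W$.

\medskip\noindent
We replace these three stages by the study of one rational function, the sum $h(w)$
of the values of $g$ on the fibre $W\cap P^{-1}(w)$. Section 2 recalls two elementary
facts. In Section 3 a single chain of inequalities, (\ref{chain}), shows both that $h$
is a polynomial and that $h(0)=0$. In Section 4 the Chinese remainder theorem gives
$h=\sum_\alpha h_\alpha$. The proof uses no currents, integral kernels, Stokes formula,
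desingularization, compactification or global residue theorem. The singular locus of
$W$ enters only as a set of measure zero.

\medskip\noindent
Several of the ideas are borrowed. Reading a residue as the value of a trace is
classical (\cite[Chapter 5]{GH}, \cite[\S5]{AGV}). Proving that a trace is holomorphic
because it is square integrable goes back to Griffiths' work on Abel's theorem
\cite{Gr}. Staying in affine space, and bounding an integral at scale $R$ by counting
sheets, are features of Zhang's argument as it is presented in \cite{BVY}. Our
contribution is the observation that the $L^2$ bound, taken on polydiscs of the right
shape, already contains the vanishing theorem with its exact range of degrees. We
obtain the following statement, which is Theorem 1.1 of \cite{BVY}; it is formulated
there for $q<n$ and rational $\delta_j$.

\begin{theorem}\label{main}
Let $W\subset\C^n$ be an irreducible algebraic variety of dimension $q$, with
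$1\leq q\leq n$, and let $P_1,\dots,P_q\in\C[X_1,\dots,X_n]$. Suppose that, for some
positive real numbers $\delta_1,\dots,\delta_q,K,\kappa$,
\begin{equation}\label{hyp}
\sum_{j=1}^q\frac{|P_j(\zeta)|}{\|\zeta\|^{\delta_j}}\geq\kappa
\qquad\text{for all }\zeta\in W\text{ with }\|\zeta\|\geq K .
\end{equation}
If $Q$ is a polynomial with $\deg Q<\delta_1+\cdots+\delta_q-q$ and
$i_1,\dots,i_q\in\{1,\dots,n\}$, then
\[
\sum_{\alpha\in W\cap V(P)}\Res_{W,\alpha}
\Big[\frac{Q\,d\zeta_{i_1}\wedge\cdots\wedge d\zeta_{i_q}}{P_1\cdots P_q}\Big]=0 .
\]
\end{theorem}

\section{Traces along polynomial maps}

The two lemmas of this section are standard, and we include their proofs for
completeness. Put $A:=\C[w_1,\dots,w_q]$, let $F$ be its fraction field, and let $dV$
be Lebesgue measure on $\C^q$. A holomorphic $q$-form $\eta$ on the manifold
$W_{\rm reg}$ defines a positive measure $|\eta|^2$, equal to $|a(t)|^2\,dV(t)$ in any
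chart where $\eta=a\,dt_1\wedge\cdots\wedge dt_q$. Integrals over $W$ are taken over
$W_{\rm reg}$. Proper algebraic subsets of $W$ or of $\C^q$ have measure zero.

\medskip\noindent
Let $f:W\to\C^q$ be a polynomial map and $df:=df_1\wedge\cdots\wedge df_q$. If $f$ is
dominant, then $w_j\mapsto f_j$ makes $\C(W)=\C[W]\otimes_AF$ a finite extension of
$F$, whose degree we denote by $N_f$. Otherwise $df=0$ on $W_{\rm reg}$, and we put
$N_f:=0$.

\begin{lemma}\label{cover}
Let $f$ be dominant and $g\in\C(W)$. There is a nonzero $\Delta\in A$ such that, over
$\{\Delta\neq0\}$, the variety $W$ is smooth, $g$ is regular, and $f$ is an unramified
covering with $N_f$ sheets. When $\Delta(w)\neq0$, the characteristic polynomial of
$g$ over $F$ takes at $w$ the value $\prod_{f(\zeta)=w}(T-g(\zeta))$. In particular,
\begin{equation}\label{trace}
\big(\Tr_{\C(W)/F}\,g\big)(w)=\sum_{f(\zeta)=w}g(\zeta).
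\end{equation}
Moreover, for measurable $u$ on $W$, nonnegative or integrable for $|df|^2$,
\begin{equation}\label{change}
\int_W u\,|df|^2=\int_{\C^q}\ \sum_{f(\zeta)=w}u(\zeta)\ dV(w).
\end{equation}
\end{lemma}

\noindent
{\bf Proof.} Write $\C(W)=F(\theta)$, and let $M\in F[T]$ be the minimal polynomial of
$\theta$. Clearing finitely many denominators, we find $\Delta\neq0$ such that $M$ has
coefficients in $A':=A[1/\Delta]$, its discriminant is a unit of $A'$, and
\[
g\in\C[W][1/\Delta]=A'[\theta]\simeq A'[T]/(M).
\]
Over $\{\Delta\neq0\}$, the variety $W$ is therefore isomorphic to $\{M(w,T)=0\}$, and
$M(w,\cdot)$ has $N_f$ simple roots. The implicit function theorem gives the first
assertion. Specializing the free $A'$-module $A'[\theta]$ at $w$ gives the algebra of
functions on the fibre $f^{-1}(w)$, where multiplication by $g$ is diagonal with
entries $g(\zeta)$. This gives the characteristic polynomial. Formula (\ref{change})
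is the change of variables $w=f(\zeta)$ on each sheet. $\quad\diamondsuit$

\begin{lemma}\label{pole}
A rational function on $\C^q$ which is locally square integrable is a polynomial.
\end{lemma}

\noindent
{\bf Proof.} Write it as $a/b$ with $a,b$ coprime, and suppose that $b$ is not
constant. At a generic point of $\{b=0\}$ we have $a\neq0$, and there are local
coordinates $z$ in which $b=z_1^k$ with $k\geq1$. But $|z_1|^{-2k}$ is not integrable
near $z=0$. $\quad\diamondsuit$

\section{An Abel--Jacobi formula for the trace}

Assume (\ref{hyp}), and regard $P$ as a map from $W$ to $\C^q$. For $R\geq K$,
consider the polydisc
\[
D_R:=\{w\in\C^q:\ |w_j|<\kappa R^{\delta_j}/q,\ \ j=1,\dots,q\}.
\]
If $\zeta\in W$ satisfied both $\|\zeta\|\geq R$ and $P(\zeta)\in D_R$, then every
term of the sum in (\ref{hyp}) would be less than $\kappa/q$. Hence
\begin{equation}\label{incl}
P^{-1}(D_R)\subset W_R:=\{\zeta\in W:\ \|\zeta\|<R\}.
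\end{equation}
Since the $D_R$ exhaust $\C^q$, the map $P$ is proper. Its fibres are compact affine
algebraic sets, hence finite, so $P$ is dominant.

\medskip\noindent
Let $Q$ be a polynomial of any degree, and let $\Pi:W\to\C^q$ be the projection
$\zeta\mapsto(\zeta_{i_1},\dots,\zeta_{i_q})$. Define $\eta$, $g$ and $h$ by
\[
\eta:=Q\,d\Pi=g\,dP,\qquad h:=\Tr_{\C(W)/F}(g),
\]
where, from now on, $F$ is embedded in $\C(W)$ by $w_j\mapsto P_j$.

\begin{prop}\label{est}
The rational function $h$ is a polynomial, and for every $R\geq K$,
\begin{equation}\label{bound}
|h(0)|\leq\sqrt{N_PN_\Pi}\,\Big(\frac q\kappa\Big)^{q}\,
R^{\,q-\delta_1-\cdots-\delta_q}\max_{\|\zeta\|\leq R}|Q(\zeta)| .
\end{equation}
\end{prop}

\noindent
The maximum in (\ref{bound}) is $O(R^{\deg Q})$, so letting $R\to\infty$ gives the
vanishing we need.

\begin{corollary}\label{van}
If $\deg Q<\delta_1+\cdots+\delta_q-q$, then $h(0)=0$.
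\end{corollary}

\noindent
{\bf Proof of Proposition \ref{est}.} Let $M_R:=\max_{\|\zeta\|\leq R}|Q(\zeta)|$.
Then
\begin{equation}\label{chain}
\begin{aligned}
\int_{D_R}|h|^2\,dV
&\leq N_P\int_{D_R}\ \sum_{P(\zeta)=w}|g(\zeta)|^2\ dV(w)\\
&=N_P\int_{P^{-1}(D_R)}|\eta|^2\\
&\leq N_P\,M_R^2\int_{W_R}|d\Pi|^2\\
&\leq N_P\,N_\Pi\,M_R^2\,(\pi R^2)^q .
\end{aligned}
\end{equation}
The first line is the Cauchy--Schwarz inequality applied to the sum (\ref{trace}).
The second is (\ref{change}) for $f=P$, and the third follows from (\ref{incl}). The
fourth is (\ref{change}) for $f=\Pi$, since $\Pi(W_R)$ lies in the polydisc with all
radii equal to $R$; if $\Pi$ is not dominant, the last two lines are both zero.

\smallskip\noindent
As $R$ is arbitrarily large, $h$ is locally square integrable on $\C^q$. By Lemma
\ref{pole} it is a polynomial. Thus $h(0)$ is the mean value of $h$ on $D_R$, and
\[
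\int_{D_R}|h|^2\,dV\geq|h(0)|^2\operatorname{vol}(D_R)
=|h(0)|^2\,\pi^q\Big(\frac\kappa q\Big)^{2q}R^{2(\delta_1+\cdots+\delta_q)} .
\]
Comparing this with (\ref{chain}) gives (\ref{bound}). $\quad\diamondsuit$

\section{Trace versus residue}

We keep the hypothesis and notation of Section 3, with $Q$ of any degree. It remains
to split $h$ into the local traces $h_\alpha$ of (\ref{def}).

\begin{prop}\label{alg}
One has
\[
\sum_{\alpha\in W\cap V(P)}\Res_{W,\alpha}\Big[\frac{\eta}{P_1\cdots P_q}\Big]=h(0).
\]
\end{prop}

\noindent
{\bf Proof.} We first check that $B:=\C[W]$ is a finite $A$-module. By Lemma
\ref{cover} and (\ref{incl}), the coefficients of the characteristic polynomial of a
coordinate $\zeta_i$ over $F$ are bounded almost everywhere on each $D_R$. They lie in
$A$ by Lemma \ref{pole}. So every $\zeta_i$ is integral over $A$, as required.

\smallskip\noindent
It follows that $B\otimes_A\widehat A$ is the completion of $B$ for the ideal
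$J:=(P_1,\dots,P_q)B$. Each ring $B/J^k$ is Artinian, so by the Chinese remainder
theorem it is the product of its localizations at the points $\alpha\in W\cap V(P)$.
Passing to the limit in $k$, and then tensoring with $\widehat F$, we get
\[
B\otimes_A\widehat A=\prod_\alpha\widehat{\mathcal O}_{W,\alpha},
\qquad
\C(W)\otimes_F\widehat F=\prod_\alpha L_\alpha .
\]
The trace of multiplication by $g$ is unchanged by extension of scalars, and it is
additive over the factors of a product. Hence $h=\sum_\alpha h_\alpha$. Now take
constant terms and use (\ref{def}). $\quad\diamondsuit$

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} The sum of the residues is $h(0)$ by Proposition
\ref{alg}, and $h(0)=0$ by Corollary \ref{van}. $\quad\diamondsuit$

\medskip\noindent
We close with the version of the theorem for residual currents
\cite[Proposition 3.1]{BVY}, which was not needed above. The total analytic residue of
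$\eta$ is defined in \cite[Section 2]{BVY} as the value at $\lambda=0$ of the analytic
continuation, from $\operatorname{Re}\lambda\gg0$, of
\[
I(\lambda):=\lambda\,c_q\int_W\|P\|^{2(\lambda-q)}\,\overline{dP}\wedge\psi\,\eta,
\qquad c_q:=\frac{(-1)^{q(q-1)/2}(q-1)!}{(2\pi i)^q}.
\]
Here $\psi$ is any test function equal to $1$ near $W\cap V(P)$. Since $P$ is proper,
we may choose $\psi$ equal on $W$ to $\chi(\|P\|^2)$, where
$\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$.

\begin{prop}\label{ana}
For this choice, $I$ extends to an entire function with $I(0)=h(0)$. Hence the total
analytic and algebraic residues agree, and both vanish when
$\deg Q<\delta_1+\cdots+\delta_q-q$.
\end{prop}

\noindent
{\bf Proof.} We have $c_q\,\overline{dP}\wedge\eta=(q-1)!\,\pi^{-q}g\,|dP|^2$. On each
$P^{-1}(D_R)$ the measure $|dP|^2$ is finite, and $g$ is square integrable for it by
(\ref{chain}), hence integrable. For $\operatorname{Re}\lambda>q$, formula
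(\ref{change}) and the mean value property of $h$ on the spheres $\|w\|^2=s$ therefore
give
\begin{align*}
I(\lambda)&=\lambda\,\frac{(q-1)!}{\pi^q}\int_{\C^q}
\|w\|^{2(\lambda-q)}\chi(\|w\|^2)\,h(w)\,dV(w)\\
&=h(0)\int_0^\infty\lambda s^{\lambda-1}\chi(s)\,ds
=-h(0)\int_0^\infty s^\lambda\chi'(s)\,ds .
\end{align*}
The last expression is entire in $\lambda$, because $\chi'$ vanishes near $0$, and it
equals $h(0)$ at $\lambda=0$. The remaining assertions follow from Proposition
\ref{alg} and Corollary \ref{van}. $\quad\diamondsuit$

\end{document}
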